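# A short proof of the central limit theorem for the needlets bispectrum

Claude

*Autonomous unpublished manuscript*

**Abstract:** Lan and Marinucci proved that the needlets bispectrum of an isotropic Gaussian field on the sphere is asymptotically normal at high resolution. We give a short proof, which treats all triangular configurations of scales at once. Normality follows from the tight frame identity and the norm of a sparse matrix. Non-degeneracy of the variance follows by averaging over rotations and passing to the plane. The proof needs no diagrams, correlation inequalities or Wigner coefficients, and no smoothness of the angular power spectrum. It also gives a rate in total variation.

## Contents

1. Introduction
2. Some background material
3. A Central Limit Theorem for the Needlets Bispectrum

## 1. Introduction

This paper gives a simpler proof of the main result of Lan and Marinucci [8, Theorem 2], the central limit theorem for the needlets bispectrum. We consider a centred, isotropic Gaussian field on the sphere, written as

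$$T(x)=\sum_{l,m}\sqrt{C_l}\,g_{lm}Y_{lm}(x),\qquad x\in\mathbb S^2 .$$

Here $\{Y_{lm}\}$ is a real orthonormal basis of spherical harmonics, the $g_{lm}$ are independent standard normal variables, and $C_l$ is the angular power spectrum.

The motivation is the search for non-Gaussianity in the Cosmic Microwave Background; see [9]. The needlets bispectrum $I_{j_1j_2j_3}$ is a weighted sum of products of three neighbouring needlet coefficients, at frequencies near $B^{j_1}\le B^{j_2}\le B^{j_3}$. To use it as a test statistic one needs its limiting law under Gaussianity.

The proof in [8] has two parts. The fourth cumulant is shown to be $O(B^{-j_1/2})$, diagram by diagram and configuration by configuration, using the correlation inequality of [1]. The variance is bounded from below using Wigner's $3j$ coefficients and a comparison of grids. This bound is stated for $j_1=j_2=j_3$, and for triples with $j_2-j_1$ large enough which satisfy

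$$B^{j_1}+B^{j_2}\ge B^{j_3}. \tag{1}$$

On these triples the fourth moment theorem [12] gives the result. Cammarota and Marinucci [4] later obtained exact variance asymptotics and total variation bounds for a continuous, single-scale version of the statistic. Their argument also rests on cumulants, the correlation inequality and Clebsch–Gordan coefficients.

We prove that, for **all** triples satisfying (1),

$$d_{TV}\Big(I_{j_1j_2j_3}\big/\sqrt{\mathbb EI_{j_1j_2j_3}^2},\,N(0,1)\Big)=O(B^{-j_1}).$$

This includes every triple covered by the variance bound of [8], under weaker assumptions. For the remaining triples the same estimate holds with an extra factor $(\mathbb EI_{j_1j_2j_3}^2)^{-1/2}$. Some restriction is unavoidable in our setting, because without (1) the statistic can vanish identically. We do not revisit the functional limit theorems of [8].

The main observation is that the needlet coefficients at one scale have a covariance matrix of bounded operator norm, simply because needlets form a tight frame [10]. No information on individual correlations is needed.

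The general tools are not new. That a Gaussian polynomial is nearly normal when its coefficient tensor, viewed as a matrix, has small operator norm is the eigenregularity principle of De and Servedio [6]; see also [5, 7]. We prove the cubic case by the method of Nourdin and Peccati [11]. Bessel scaling limits are used to compute variances in [4], and averaging over rigid motions to exploit Fourier positivity is familiar from discrepancy theory [2].

Section 2 recalls needlets and proves the bound for cubic forms. Section 3 proves the theorem and extends it to an unknown power spectrum.

## 2. Some background material

### 2.1. A review on needlets

The symbols $\lesssim$, $\gtrsim$ and $\approx$ denote inequalities up to constants independent of the scales and the points. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the operator norm, and $d$ for the geodesic distance. All scales are taken larger than a fixed $j_0$.

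Fix $B>1$. At scale $j$ we have cubature points $\mathcal X_j=\{\xi_{jk}\}$ and weights $\lambda_{jk}$ which integrate exactly all polynomials of degree less than $[3B^{j+1}]$. As in [8, 10], for some $\kappa>0$,

$$\lambda_{jk}\approx B^{-2j},\qquad \min_{k\ne k'}d(\xi_{jk},\xi_{jk'})\gtrsim B^{-j},\qquad \max_{x\in\mathbb S^2} d(x,\mathcal X_j)\le\kappa B^{-j}. \tag{2}$$

Hence $N_j:=\#\mathcal X_j\approx B^{2j}$. Let $\mathcal V_{jk}$ be the Voronoi cells, with ties broken arbitrarily.

Let $j\le j'$. Comparing areas, a cap of radius $O(B^{-j})$ contains $O(B^{2(j'-j)})$ points of $\mathcal X_{j'}$. A cell $\mathcal V_{jk}$ which meets $\mathcal X_{j'}$ contains $\approx B^{2(j'-j)}$ of them. Indeed, the lower bound is trivial for bounded $j'-j$, and otherwise holds because the cell contains a cap of radius $\approx B^{-j}$.

The needlet window $b$ is continuous, vanishes outside $(1/B,B)$, and has $b(1)=1$. We use nothing else about it. Fix $\theta\in(1/B,1)$ such that $b\ge1/2$ on $[\theta,1]$. The needlet coefficients and their normalized versions are

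$$\beta_{jk}=\sqrt{\lambda_{jk}}\sum_{l,m}b\Big(\frac l{B^j}\Big)\sqrt{C_l}\,g_{lm}Y_{lm}(\xi_{jk}),\qquad \widehat\beta_{jk}=\frac{\beta_{jk}}{\sigma_j},\qquad \sigma_j^2=\frac1{N_j}\sum_l(2l+1)\,b^2\Big(\frac l{B^j}\Big)C_l .$$

The following assumption is in force throughout.

**Condition A$_0$.** For some $\alpha>2$, $C_l\approx l^{-\alpha}$ for all large $l$.

This is Condition A of [8] without its bounds on derivatives. It gives $\sigma_j^2\approx B^{-j\alpha}$, so the multipliers $\gamma_{jl}:=b(l/B^j)\sqrt{C_l}/\sigma_j$ satisfy

$$|\gamma_{jl}|\lesssim1,\qquad \gamma_{jl}\gtrsim1\ \text{ if }\theta B^j\le l\le B^j,\qquad \gamma_{jl}=0\ \text{ unless }B^{j-1}<l<B^{j+1}. \tag{3}$$

Let $g=(g_{lm})$, truncated at a degree above all the bands in use. Then $(\widehat\beta_{jk})_k=U_j^{\top}g$, where $U_j$ is the matrix with entries

$$(U_j)_{lm,k}=\gamma_{jl}\sqrt{\lambda_{jk}}\,Y_{lm}(\xi_{jk}).$$

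The cubature is exact on products of two harmonics of degree less than $B^{j+1}$. This gives the tight frame identity

$$U_jU_j^{\top}=\operatorname{diag}(\gamma_{jl}^2),\qquad\text{and hence}\qquad \|U_j\|\lesssim1. \tag{4}$$

### 2.2. Cubic forms in Gaussian variables

We use two textbook facts.

*a) Stein's inequality* [11, Chapter 3]. For integrable $Z$, we have $d_{TV}(Z,N(0,1))\le\sup_\psi|\mathbb E[\psi'(Z)-Z\psi(Z)]|$, where $\psi$ runs over bounded $C^1$ functions with $|\psi'|\le2$.

*b) The product formula* [11, Section 2.7]. Let $W_n(S)$ be the Wick polynomial in $g$ whose coefficients form the tensor $S$ of order $n\ge 1$. For example, $W_2(M)=\sum_{q,r} M_{qr}(g_qg_r-\delta_{qr})$. These polynomials are centred, linear in $S$, and orthogonal for different $n$. Moreover $\mathbb EW_n(S)^2\le n!\,|S|^2$, with equality for symmetric $S$. For a symmetric matrix $M$,

$$W_2(M)^2=W_4(M\otimes M)+4W_2(M^2)+2|M|^2 .$$

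**Proposition 1.** *Let $g$ be standard normal in $\mathbb R^n$, let $a$ be a symmetric tensor of order three, and put $F=\sum a_{pqr}g_pg_qg_r$ and $\sigma^2=\mathbb EF^2$. Let $A$ be the $n\times n^2$ matrix with entries $A_{p,qr}=a_{pqr}$. Then $\sigma^2\ge6|a|^2$ and, if $\sigma>0$,*

$$d_{TV}\big(F/\sigma,N(0,1)\big)\le22\,\|A\|/\sigma .$$

*Proof.* Let $a_p$ be the matrix $(a_{pqr})_{q,r}$. Define vectors $Q$ and $w$ by $Q_p=W_2(a_p)$ and $w_p=3\operatorname{tr}a_p$. Direct computation gives

$$\nabla F=w+3Q,\qquad F=\langle g,w+Q\rangle-\operatorname{div}(w+Q).$$

Gaussian integration by parts then yields

$$\mathbb E[F\psi(F)]=\mathbb E[\Gamma\psi'(F)],\qquad \Gamma:=\langle w+Q,\nabla F\rangle=|w|^2+4\langle w,Q\rangle+3|Q|^2 .$$

Taking $\psi(x)=x$ gives $\sigma^2=\mathbb E\Gamma=|w|^2+6|a|^2$. By a), the distance in the statement is at most $2\sqrt{\operatorname{Var}\Gamma}/\sigma^2$.

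Now $\operatorname{Var}\langle w,Q\rangle=2|A^\top w|^2\le2\|A\|^2|w|^2$. Also $\sum_pa_p\otimes a_p=A^\top A$ and, by symmetry, $\sum_pa_p^2=AA^\top$. So b) gives

$$\operatorname{Var}|Q|^2\le24\,|A^\top A|^2+32\,|AA^\top|^2\le56\,\|A\|^2|a|^2 .$$

Therefore $\sqrt{\operatorname{Var}\Gamma}\le\|A\|\big(4\sqrt2\,|w|+3\sqrt{56}\,|a|\big)\le11\,\|A\|\,\sigma$. □

## 3. A Central Limit Theorem for the Needlets Bispectrum

### 3.1. The needlets bispectrum

Let $j_1\le j_2\le j_3$ and write $L_i=B^{j_i}$. For each index $k$ of the finest grid put $k_3=k$. Define $k_2$ by $\xi_{j_3k}\in\mathcal V_{j_2k_2}$, and $k_1$ by $\xi_{j_2k_2}\in\mathcal V_{j_1k_1}$. The statistic of [8] is

$$I=I_{j_1j_2j_3}:=\sum_kh_k\,\widehat\beta_{j_1k_1}\widehat\beta_{j_2k_2}\widehat\beta_{j_3k_3},\qquad 
h_k=\begin{cases}\dfrac{B^{j_2-j_1}\sqrt{\lambda_{j_1k_1}}}{\#(\mathcal V_{j_1k_1}\cap\mathcal X_{j_2})},& j_1<j_2=j_3,\\[2mm] \sqrt{\lambda_{j_3k}},&\text{otherwise.}\end{cases}$$

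We need only three properties of this definition, all immediate from Section 2.1:

$$h_k\approx \frac1{L_3},\qquad d(\xi_{j_ik_i},\xi_{j_3k})\le\frac{2\kappa}{L_i},\qquad k_i=k_{i'}\ \text{ whenever }j_i=j_{i'}. \tag{5}$$

Let $H$ be the three-way array with entry $h_k$ at position $(k_1,k_2,k)$ for each $k$, and zeros elsewhere. Put

$$f=(U_{j_1}\otimes U_{j_2}\otimes U_{j_3})H,\qquad a=\frac16\sum_\tau\tau f,$$

where $\tau$ runs over the permutations of the three slots. Then $I=\sum a_{pqr}g_pg_qg_r$, so Proposition 1 applies. It remains to bound $|a|$ from below and $\|A\|$ from above. We start with the former.

**Lemma 1.** *If $j_0$ is large enough, then $\mathbb EI_{j_1j_2j_3}^2\gtrsim1$ for all $j_0\le j_1\le j_2\le j_3$ satisfying (1).*

*Proof.* **Reduction to a quadratic form.** Let $\Lambda_i$ be the set of integers in $[\theta L_i,L_i]$. Consider an entry of $a$ at a position $(l_1m_1,l_2m_2,l_3m_3)$ with $l_i\in\Lambda_i$. By (3), a permutation placing scale $j_{\tau(i)}$ in slot $i$ contributes only if $j_{\tau(i)}\le j_i$ for every $i$. This forces $j_{\tau(i)}=j_i$ for every $i$, and then $\tau f=f$ by (5). So in absolute value this entry is at least one sixth of the same entry of $f$.

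Let $\mu$ be the probability measure on $(\mathbb S^2)^3$ which gives the triple $(\xi_{j_1k_1},\xi_{j_2k_2},\xi_{j_3k_3})$ a mass proportional to $h_k\prod_i\sqrt{\lambda_{j_ik_i}}$. These weights have sum $\approx(L_1L_2)^{-1}$. By Proposition 1, (3) and the addition formula,

$$\mathbb EI^2\gtrsim\frac1{(L_1L_2)^2}\sum_{l_i\in\Lambda_i,\;m_i}\Big(\int\prod_{i=1}^3Y_{l_im_i}(x_i)\,d\mu(x)\Big)^2=L_3^2\,\mathcal E(\mu), \tag{6}$$

where

$$\mathcal E(\mu):=\iint\prod_{i=1}^3\Psi_i(x_i,y_i)\,d\mu(x)\,d\mu(y),\qquad \Psi_i(z,z'):=\frac1{L_i^2}\sum_{l\in\Lambda_i}\frac{2l+1}{4\pi}P_l(\langle z,z'\rangle).$$

Let $o$ be the north pole. The Legendre polynomials $P_l$ are bounded by $P_l(1)=1$ and are orthogonal, so

$$|\Psi_i|\le\Psi_i(o,o)\lesssim1,\qquad L_i^2\int_{\mathbb S^2}\Psi_i(z,u)^2\,du=\Psi_i(o,o). \tag{7}$$

**Averaging over rotations.** The form $\mathcal E$ is convex, being a sum of squares, and it is invariant under simultaneous rotation of the three points. Hence $\mathcal E(\mu)\ge\mathcal E(\bar\mu)$, where $\bar\mu$ is the average of $\mu$ over $SO(3)$.

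Under $\bar\mu$ each of the three points is uniformly distributed. Let $\nu$ be the conditional law of the triple given $x_3=o$. The conditional law given $x_3=u$ is then $R_u\nu$, where $R_u$ is the rotation carrying $o$ to $u$ along a meridian. By invariance,

$$4\pi\,\mathcal E(\bar\mu)=\int_{\mathbb S^2}G(u)\,\Psi_3(o,u)\,du,\qquad G(u):=\iint\Psi_1(x_1,R_uy_1)\,\Psi_2(x_2,R_uy_2)\,d\nu(x)\,d\nu(y).$$

If $u$ is uniform and $y$ has law $\nu$, then $R_uy_2$ is uniform. So Jensen's inequality and (7) give

$$L_3^2\int_{\mathbb S^2} G(u)^2\,du\lesssim (L_3/L_2)^2\le4, \tag{8}$$

the last step by (1).

**Passage to the plane.** If the lemma is false, then $L_3^2\mathcal E(\bar\mu)\to0$ along a sequence of triples satisfying (1), with $j_1\to\infty$. By (5), under $\nu$ we can write $x_i=\exp_o(s_i/L_i)$ for $i=1,2$, with $s_i\in\mathbb R^2$ and $|s_i|\le2\kappa$. Pass to a subsequence along which:

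- the law of $(s_1,s_2)$ converges weakly to a compactly supported probability measure $\nu_\infty$ on $\mathbb R^4$;
- $L_i/L_3\to t_i$ for $i=1,2$, so that $0\le t_1\le t_2\le1\le t_1+t_2$.

Write also $y_i=\exp_o(s_i'/L_i)$ and $u=\exp_o(v/L_3)$. The sphere is flat to first order at $o$, so uniformly for bounded $v$,

$$L_3^2\,du=(1+o(1))\,dv,\qquad L_i\,d(x_i,R_uy_i)=|s_i-s_i'-t_iv|+o(1).$$

The Mehler–Heine formula [13, Theorem 8.1.1] states that $P_l(\cos(r/l))\to J_0(r)$ uniformly for bounded $r$. The sums defining the $\Psi_i$ are therefore Riemann sums. Uniformly for bounded $v$, if $L_i\,d(z,z')=|v|$, then $\Psi_i(z,z')=\Psi(v)+o(1)$, where

$$\Psi(v):=\frac1{2\pi}\int_\theta^1J_0(r|v|)\,r\,dr=\frac1{(2\pi)^2}\int_De^{\mathrm i\eta\cdot v}\,d\eta,\qquad D:=\{\eta\in\mathbb R^2:\theta<|\eta|<1\}.$$

Consequently, locally uniformly in $v$, we have $\Psi_3(o,u)\to\Psi(v)$ and

$$\begin{aligned}G(u)\to G_\infty(v)&:=\iint\Psi(s_1-s_1'-t_1v)\,\Psi(s_2-s_2'-t_2v)\,d\nu_\infty(s)\,d\nu_\infty(s')\\&=\frac1{(2\pi)^4}\int_{D\times D}|\widehat\nu_\infty(\eta,\zeta)|^2\,e^{-\mathrm i(t_1\eta+t_2\zeta)\cdot v}\,d\eta\,d\zeta ,\end{aligned}$$

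where $\widehat\nu_\infty$ is the characteristic function of $\nu_\infty$.

To control large $v$, note that by (7) and Plancherel's theorem,

$$L_3^2\int_{\mathbb S^2}\Psi_3(o,u)^2\,du=\Psi_3(o,o)\to\Psi(0)=\int_{\mathbb R^2}\Psi^2 .$$

Hence the part of this integral over $|v|>\rho$ tends to $\int_{|v|>\rho}\Psi^2$, which is small for large $\rho$. By (8) and the Cauchy–Schwarz inequality, the same region is negligible in $L_3^2\int G\,\Psi_3$. We conclude that

$$4\pi L_3^2\,\mathcal E(\bar\mu)\to\int_{\mathbb R^2}G_\infty\Psi=\frac1{(2\pi)^4}\int_{\Omega}|\widehat\nu_\infty(\eta,\zeta)|^2\,d\eta\,d\zeta, \tag{9}$$

where $\Omega:=\{(\eta,\zeta)\in D\times D:\ t_1\eta+t_2\zeta\in D\}$. The equality is Plancherel's theorem again. It applies because $t_2>0$, so that $G_\infty$ is the Fourier transform of a bounded, compactly supported density.

**Positivity.** Since $t_2-t_1\le1\le t_1+t_2$, there are unit vectors $e_1,e_2$ with $|t_1e_1+t_2e_2|=1$. The open set $\Omega$ contains $(re_1,re_2)$ for $\theta<r<1$, so it is not empty. The function $\widehat\nu_\infty$ is real analytic on $\mathbb R^4$ and equals $1$ at the origin, so it cannot vanish identically on $\Omega$. The limit in (9) is therefore positive, a contradiction. □

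We can now state the main result.

**Theorem 2.** *Let $T$ be a centred, isotropic Gaussian field satisfying Condition A$_0$.*

*a) For all $j_0\le j_1\le j_2\le j_3$ with $\mathbb EI_{j_1j_2j_3}^2>0$,*

$$d_{TV}\left(\frac{I_{j_1j_2j_3}}{\sqrt{\mathbb EI_{j_1j_2j_3}^2}},\,N(0,1)\right)\lesssim\frac{B^{-j_1}}{\sqrt{\mathbb EI_{j_1j_2j_3}^2}} .$$

*b) For triples satisfying (1), this distance is $O(B^{-j_1})$, uniformly in $j_2$ and $j_3$. In particular, as $j_1\to\infty$,*

$$\frac{I_{j_1j_2j_3}}{\sqrt{\mathbb EI_{j_1j_2j_3}^2}}\to_dN(0,1).$$

*Proof.* Part a) follows from Proposition 1 and Lemma 3 below. Part b) follows from a) and Lemma 1. □

**Lemma 3.** *For all $j_0\le j_1\le j_2\le j_3$, the matrix $A$ of the tensor $a$ satisfies $\|A\|\lesssim1/L_1$.*

*Proof.* For a three-way array $S$, let $S^{(i)}$ be the matrix with rows labelled by the $i$-th index and columns by the other two. The matrix $A$ is an average of six matrices, each equal to some $f^{(i)}$ up to the order of the columns. We have

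$$f^{(1)}=U_{j_1}H^{(1)}(U_{j_2}\otimes U_{j_3})^\top,$$

and similarly for $i=2,3$. So (4) gives $\|A\|\lesssim\max_i\|H^{(i)}\|$.

For $i=1,2$, the label of a column of $H^{(i)}$ includes $k$, so each column has at most one nonzero entry. The rows are therefore orthogonal. By (5), the points $\xi_{j_3k}$ with a given value of $k_i$ lie in a cap of radius $2\kappa/L_1$. Thus each row has $O(L_3^2/L_1^2)$ nonzero entries, each of size $O(1/L_3)$. Hence $\|H^{(i)}\|\lesssim1/L_1$.

For $i=3$ the same argument applies with rows and columns exchanged. □

**Remark.** The statement of [8, Theorem 2] does not repeat the restrictions on the scales, which enter its proof through the variance bound. Under (2), they cannot simply be dropped.

By [3], for every $t$ there is an equal-weight cubature of degree $t$ with $\approx t^2$ points and separation $\gtrsim1/t$. The construction places one point in each cell of a partition of diameter $\lesssim 1/t$. Take $B=2$. For each $j$ divisible by $4$, use one such cubature, of degree $3\cdot2^{j+4}$, at all four scales $j,\dots,j+3$. Then (2) holds, and $I_{j,j,j+3}$ is a multiple of $\int_{\mathbb S^2} X^2X'$, where $X$ has degree less than $2^{j+1}$ and $X'$ contains only harmonics of degree greater than $2^{j+2}$. Hence $I_{j,j,j+3}\equiv0$.

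Outside (1), part a) still gives the central limit theorem whenever $B^{2j_1}\mathbb EI^2\to\infty$. The cumulant estimate of [8] requires the stronger condition $B^{j_1/4}\,\mathbb EI^2\to\infty$.

### 3.2. Unknown angular power spectrum

When $C_l$ is unknown, $\sigma_j^2$ is estimated by $\widetilde\sigma_j^2=N_j^{-1}\sum_k\beta_{jk}^2$. Let $\widetilde I_{j_1j_2j_3}$ be the bispectrum built from the coefficients $\beta_{jk}/\widetilde\sigma_j$. The identity (4) also gives a short proof of the studentized result [8, Theorem 5].

**Theorem 4.** *Under Condition A$_0$ and (1), $\widetilde I_{j_1j_2j_3}\big/\sqrt{\mathbb EI_{j_1j_2j_3}^2}\to_dN(0,1)$ as $j_1\to\infty$.*

*Proof.* By (4),

$$\widetilde\sigma_j^2/\sigma_j^2=N_j^{-1}|U_j^\top g|^2=N_j^{-1}\sum_{l,m}\gamma_{jl}^2\,g_{lm}^2 .$$

This has mean $1$ and, by (3), variance $O(B^{-2j})$. Since $\widetilde I=I\prod_i(\sigma_{j_i}/\widetilde\sigma_{j_i})$, the claim follows from Theorem 2 and Slutsky's lemma. □
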